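\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\rea}{\mathbb{R}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\blap}{\mathscr{L}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\ddb}{i\partial\bar{\partial}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Schwarz lemma without a Ricci bound]{The Schwarz lemma for volume forms of K\"ahler affine and K\"ahler metrics without a Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yau's Schwarz lemma for volume forms on complete K\"ahler manifolds, and Fox's version of it for complete K\"ahler affine manifolds, assume lower bounds on both the scalar curvature and the Ricci curvature. It is shown that in both settings the Ricci bound can be dropped. The constant is unchanged, and equality at one point forces the metric to be Einstein. These statements are the case $q=\infty$ of a sharp $L^{q}$ inequality, valid for $1\leq q\leq\infty$, that requires no assumption on the curvature or the volume growth of the complete metric. In particular, among the complete Hessian metrics on a proper convex domain with a given negative lower bound on their K\"ahler affine scalar curvature, a multiple of the Cheng--Yau metric has the least volume element at every point, and no bounded domain in $\com^{n}$ carries a complete K\"ahler metric of nonnegative scalar curvature. Examples show that the results fail for Hermitian metrics and for $q<1$.
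\end{abstract}

\maketitle

\section{Introduction}
The Schwarz lemma for volume forms bounds a volume form having sufficiently negative Ricci form by the volume form of a complete metric. It was proved for complete K\"ahler metrics by S.~T. Yau in \cite{Yau-schwarz}, and for complete K\"ahler affine metrics by D.~J.~F. Fox in \cite{Fox}. In both theorems the bound depends on the metric only through a lower bound for its scalar curvature. Both nonetheless assume that the Ricci curvature is bounded from below, because their proofs need a comparison theorem for the Laplacian of the distance function. The first purpose of this article is to remove this assumption.

The second purpose is to dispense with the scalar curvature bound as well. For an arbitrary complete metric, the $n$th root of the ratio of the two volume forms is majorized, in the sense of Hardy, Littlewood, and P\'olya, by the negative part of the normalized scalar curvature. This gives a sharp inequality between their $L^{q}$ norms for every $q\geq1$. The case $q=\infty$ is the Schwarz lemma, the case $q=n$ bounds the total volume by a scale invariant curvature integral, and the case $q=1$ is an inequality of Cohn-Vossen type.

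Without a Ricci bound nothing is known a priori about the volumes of geodesic balls. The finiteness needed to integrate by parts is instead extracted from the volume form being estimated. In the affine setting it comes from the integrability of $e^{-G}$ for a convex function $G$ with a nondegenerate minimum. In the complex setting it comes from a single square integrable pluricanonical form.

\subsection{}\label{affineintro}
The rest of the introduction gives the definitions and states the results. Manifolds are connected and have no boundary, and metrics are smooth and positive definite. For $x\in\rea$, $x_{+}=\max\{x,0\}$ and $x_{-}=(-x)_{+}$. The letter $n$ denotes the real dimension in the affine setting (it is $n+1$ in \cite{Fox}) and the complex dimension in the K\"ahler setting.

A \textbf{K\"ahler affine metric} on $M$ consists of a flat torsion-free connection $\nabla$ and a metric $g$ that locally has the form $g_{ij}=\nabla_{i}dF_{j}$. It is \textbf{Hessian} if the potential $F$ exists globally, and \textbf{complete} if $g$ is complete. Let $\Psi$ be a local $\nabla$-parallel volume density, and define $\H(F)$ by $\det g=\H(F)\Psi^{2}$. For a positive $2$-density $V=v\Psi^{2}$, the tensor $\Theta(V)=\nabla d\log v$ does not depend on the choice of $\Psi$. The \textbf{K\"ahler affine Ricci tensor} and \textbf{K\"ahler affine scalar curvature} are $K_{ij}=-\Theta(\det g)_{ij}$ and $\ka=g^{ij}K_{ij}$. A positive $2$-density $V$ of class $C^{2}$ will be called \textbf{admissible} if
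\begin{align}\label{admissibleaffine}
\Theta(V)>0\qquad\text{and}\qquad\det\Theta(V)\geq V.
\end{align}
If instead $\det\Theta(V)\geq BV$ for a constant $B>0$, then $BV$ is admissible, so the normalization in \eqref{admissibleaffine} loses nothing.

\begin{theorem}\label{affinetheorem}
Let $(\nabla,g)$ be a complete K\"ahler affine metric on an $n$-manifold, with $\ka\geq-nA$ for a constant $A\geq0$, and let $V$ be an admissible $2$-density. Then $A>0$ and
\begin{align}
V\leq A^{n}\det g.
\end{align}
If equality holds at one point, then it holds everywhere and $K_{ij}=-Ag_{ij}$.
\end{theorem}

\noindent
Theorem 1.1 of \cite{Fox} is this inequality, with $V$ a constant times the square of a volume form, under the additional hypothesis that $K_{ij}$ is bounded from below by a multiple of $g_{ij}$.

A convex domain $\Om\subset\rea^{n}$ is \textbf{proper} if it contains no line. By work of S.~Y. Cheng and Yau (\cite{Cheng-Yau-complete}, \cite{Cheng-Yau-real}; see Theorem 1.3 of \cite{Fox}), such a domain carries a unique smooth convex solution $F_{\Om}$ of $\H(F_{\Om})=e^{2F_{\Om}}$ whose Hessian is a complete metric. This is its \textbf{canonical potential}. The \textbf{canonical metric} $\nabla dF_{\Om}$ has $\ka=-2n$, and Theorem \ref{affinetheorem} characterizes it by an extremal property.

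\begin{corollary}\label{canonicalcorollary}
Let $\nabla dF$ be a complete Hessian metric on a proper convex domain $\Om\subset\rea^{n}$. Then $\ka$ is negative somewhere. If $\ka\geq-2n$, then $\H(F)\geq\H(F_{\Om})$ on $\Om$, and equality at one point implies that $F-F_{\Om}$ is affine.
\end{corollary}
\begin{proof}
The density $V=2^{n}e^{2F_{\Om}}\Psi^{2}$ is admissible, with $\Theta(V)=2\nabla dF_{\Om}$. Apply Theorem \ref{affinetheorem} with $A=0$ and with $A=2$. In the case of equality, $2\nabla dF_{\Om}=\Theta(\det g)=2\nabla dF$.
\end{proof}

\subsection{}\label{kahlerintro}
Now let $M$ be a complex manifold with a K\"ahler form $\om=ig_{j\bar{k}}dz^{j}\wedge d\bar{z}^{k}$, and write $\om^{n}=\det(g_{j\bar{k}})\Lambda$, where $\Lambda$ is a coordinate volume form. A \textbf{pseudo-volume form} is a continuous nonnegative $2n$-form $V=v\Lambda$ that is not identically zero and is $C^{2}$ on the open set $\{V>0\}$. On this set put $\Theta(V)=\ddb\log v$. The Ricci form of $\om$ is $\Ric(\om)=-\Theta(\om^{n})$, and its scalar curvature is $S=\tr_{\om}\Ric(\om)$. A pseudo-volume form is \textbf{admissible} if
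\begin{align}\label{admissiblekahler}
\Theta(V)>0\qquad\text{and}\qquad\Theta(V)^{n}\geq V\qquad\text{on }\{V>0\}.
\end{align}

\begin{theorem}\label{kahlertheorem}
Let $(M,\om)$ be a complete K\"ahler manifold of dimension $n$, with $S\geq-nA$ for a constant $A\geq0$, and let $V$ be an admissible pseudo-volume form. Then $A>0$ and
\begin{align}
V\leq A^{n}\om^{n}.
\end{align}
If equality holds at one point, then it holds everywhere and $\Ric(\om)=-A\om$.
\end{theorem}

Following L. Ni \cite{Ni}, a K\"ahler manifold $(N,\om_{N})$ is said to satisfy $\Ric_{n}\leq-B$ if $\sum_{a}R(e_{a},\bar{e}_{a},X,\bar{X})\leq-B|X|^{2}$ whenever $e_{1},\dots,e_{n}$ are orthonormal vectors of type $(1,0)$ and $X$ lies in their span.

\begin{corollary}\label{mapcorollary}
Let $(M,\om)$ be a complete K\"ahler manifold of dimension $n$ with $S\geq-nA$, $A\geq0$, and let $B>0$. Let $(N,\om_{N})$ be either a Hermitian manifold of dimension $n$ with $\Ric(\om_{N})\leq-B\om_{N}$, or a K\"ahler manifold of dimension at least $n$ with $\Ric_{n}\leq-B$. If a holomorphic map $f:M\to N$ has rank $n$ at some point, then $A>0$ and $f^{\ast}\om_{N}^{n}\leq(A/B)^{n}\om^{n}$.
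\end{corollary}
\begin{proof}
Put $V=B^{n}f^{\ast}\om_{N}^{n}$. Where $f$ has rank $n$, $\Theta(V)=-\Ric(f^{\ast}\om_{N})\geq Bf^{\ast}\om_{N}$. In the second case this follows from the Gauss equation (Lemma 2.2 of \cite{Ni}). Hence $V$ is admissible.
\end{proof}

\noindent
When $\Ric(\om)$ is also bounded from below, the first case is due to Yau \cite{Yau-schwarz} and the second is Corollary 3.3 of \cite{Ni}. Taking $N$ to be a ball shows that no bounded domain in $\com^{n}$ admits a complete K\"ahler metric with $S\geq0$.

\subsection{}\label{integralintro}
The main theorem concerns either of the following two situations.
\begin{enumerate}
\item[(A)] $(\nabla,g)$ is a complete K\"ahler affine metric, $V$ is an admissible $2$-density, and there is a global $\nabla$-parallel volume density $\Psi$ (as there is when $M$ is simply connected). Put
\begin{align*}
d\mu=\frac{\det g}{\Psi},\qquad t=\Big(\frac{V}{\det g}\Big)^{1/n},\qquad\tau=\frac{1}{n}g^{ij}\Theta(V)_{ij},\qquad s=-\frac{\ka}{n}.
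\end{align*}
\item[(K)] $\om$ is a complete K\"ahler metric and $V$ is an admissible pseudo-volume form. Put
\begin{align*}
d\mu=\om^{n},\qquad t=\Big(\frac{V}{\om^{n}}\Big)^{1/n},\qquad\tau=\frac{1}{n}\tr_{\om}\Theta(V),\qquad s=-\frac{S}{n}.
\end{align*}
\end{enumerate}
The function $\tau$ is defined where $t>0$. No assumption is made on the curvature, and the integrals below are allowed to be infinite.

\begin{theorem}\label{integraltheorem}
In each of the situations \textup{(A)} and \textup{(K)}, for every $c\geq0$,
\begin{align}\label{majorization}
\int_{M}(t-c)_{+}\,d\mu\leq\int_{\{t>c\}}\big(\tau-\min\{s,c\}\big)\,d\mu\leq\int_{M}(s-c)_{+}\,d\mu.
\end{align}
Consequently,
\begin{align}\label{lq}
\|t\|_{L^{q}(\mu)}\leq\|s_{+}\|_{L^{q}(\mu)}\qquad\text{for all }1\leq q\leq\infty.
\end{align}
If the two sides of \eqref{lq} are finite and equal for some $q\in(1,\infty)$, then $t$ is a constant $A>0$, and $K_{ij}=-Ag_{ij}$ in case \textup{(A)}, while $\Ric(\om)=-A\om$ in case \textup{(K)}.
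\end{theorem}

\noindent
All these inequalities are equalities when the metric is Einstein with constant $-A<0$ and $t=A$. Two special cases deserve separate statement.

\begin{corollary}\label{volumecorollary}
Let $(M,\om)$ be a complete K\"ahler manifold of dimension $n$ and let $V$ be an admissible pseudo-volume form. Then
\begin{align}\label{volumeinequality}
\int_{M}V\leq\int_{M}(S_{-}/n)^{n}\,\om^{n}.
\end{align}
If $S_{-}$ is integrable, then so is $S$, and
\begin{align}\label{cohnvossen}
\int_{M}S\,\om^{n}\leq-n\int_{\{V>0\}}\Theta(V)\wedge\om^{n-1}<0.
\end{align}
\end{corollary}
\begin{proof}
Take $q=n$ in \eqref{lq} and $c=0$ in \eqref{majorization}. For the latter, note that $\tau\om^{n}=\Theta(V)\wedge\om^{n-1}$, and that $\{V=0\}$ has measure zero by Lemma \ref{kahlerlemma}.
\end{proof}

\subsection{}
The volume decreasing property of equidimensional holomorphic maps goes back to S.~S. Chern \cite{Chern} and S. Kobayashi. Versions for general complete manifolds are found in \cite{Yau-schwarz}, \cite{Chen-Cheng-Lu}, \cite{Mok-Yau}, \cite{Tosatti}, and \cite{Ni}. The Ricci bound is sometimes omitted when the lemma is quoted, but these proofs rely on a Laplacian comparison theorem or on the Omori--Yau maximum principle. The same is true of recent Schwarz lemmas on complete manifolds, such as that of \cite{Pang-Sha-Ren}. Pointwise curvature bounds can be traded for integral or volume growth conditions at infinity; see P. Li and Yau \cite{Li-Yau} and S. Pigola, M. Rigoli, and A.~G. Setti \cite{Pigola-Rigoli-Setti}. What is new here is that no condition takes the place of the Ricci bound.

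On a compact manifold \eqref{majorization} is a simple consequence of the divergence theorem, and related integral inequalities are due to Y. Zhang \cite{Zhang}. Recently B.-Y. Chen, Y. Xiong, and L. Zhang \cite{Chen-Xiong-Zhang} bounded the integral of $S_{-}^{n}$ over a compact Hermitian manifold from below by the volume of the canonical bundle. Inequality \eqref{volumeinequality} is a counterpart of their result for complete K\"ahler manifolds (see Corollary \ref{logcorollary}). For $n=1$, \eqref{cohnvossen} follows from the theorems of S. Cohn-Vossen and A. Huber \cite{Huber}.

The tools used in the proofs are known. The interpretation of a Hessian metric as a metric measure space is taken from \cite{Fox}. Integration against cutoff functions on a complete manifold is the method of Yau's $L^{p}$ Liouville theorem \cite{Yau-function}, and the absorption of a high power of the cutoff by a superlinear term is as in H. Brezis's \cite{Brezis}. Pluricanonical forms are produced by J.-P. Demailly's $L^{2}$ estimate \cite{Demailly}, for norms of the kind that H. Tsuji \cite{Tsuji} used to construct K\"ahler--Einstein metrics. The additional idea is to replace $V$ by $V^{1-\ep}W^{\ep}$, where $W$ has nonnegative $\Theta$ and is small relative to $V$ in an integral sense. On the set where the perturbed ratio exceeds a given level, a high negative power of $t$ is integrable, and this substitutes for a bound on volume growth.

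\subsection{}
Section \ref{mmsection} proves the integral estimate on a general metric measure space. Section \ref{densitysection} constructs $W$ and deduces Theorems \ref{affinetheorem}, \ref{kahlertheorem}, and \ref{integraltheorem}. Section \ref{applicationsection} contains two further applications and three examples. The examples show that the Ricci bound does not follow from the remaining hypotheses, that Theorem \ref{kahlertheorem} is false for complete Hermitian metrics, and that the range $q\geq1$ in \eqref{lq} cannot be enlarged. The results concern only volume forms; nothing is claimed about the distance decreasing forms of the Schwarz lemma.

\section{An integral estimate on complete metric measure spaces}\label{mmsection}

\subsection{}
In this section $M$ carries a complete Riemannian metric and a measure $\mu$ with smooth positive density. The associated \textbf{mm-Laplacian} $\blap$ is the elliptic operator characterized by
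\begin{align}\label{parts}
\int_{M}\xi\,\blap f\,d\mu=-\int_{M}\langle d\xi,df\rangle\,d\mu.
\end{align}
This identity holds whenever $\xi$ is Lipschitz with compact support and $f$ is $C^{2}$ near that support. Let $r$ be the distance from a fixed point, and for $R>0$ put
\begin{align}\label{cutoff}
\chi=\min\{1,(2-r/R)_{+}\}.
\end{align}
By completeness $\chi$ has compact support. It satisfies $|d\chi|\leq1/R$ almost everywhere and increases to $1$ as $R\to\infty$.

\begin{theorem}\label{mmtheorem}
Let $n\geq1$. Let $s$, $t\geq0$, and $u\geq0$ be continuous functions on $M$, with each of $t$ and $u$ of class $C^{2}$ where it is positive, and let $\tau$ be a continuous function on $U=\{t>0\}$. Suppose that:
\begin{enumerate}
\item\label{h1} $\blap\log t=\tau-s$ and $\tau\geq t$ on $U$;
\item\label{h2} $u>0$ almost everywhere, and $\blap\log u\geq-s$ where $u>0$;
\item\label{h3} $I=\int_{U}(u/t)^{a}t^{n}\,d\mu$ is finite for some $a>0$.
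\end{enumerate}
Then \eqref{majorization} and \eqref{lq} hold.
\end{theorem}

\begin{proof}
The first inequality of \eqref{majorization} holds because $\tau-\min\{s,c\}\geq t-c$. By monotone convergence, it suffices to prove the second when $c>0$. It can be assumed that $J=\int_{M}(s-c)_{+}\,d\mu$ is finite.

Fix $\la$ and $b$ with $c<\la<b$. Let $N>n$ be so large that $\ep=a/N$ satisfies $(1-2\ep)\la\geq c$, and define
\begin{align*}
w=t^{1-\ep}u^{\ep},\qquad E=\{w>b\},\qquad E'=E\cap\{t\leq\la\}.
\end{align*}
The function $w$ is continuous on $M$. Where it is positive it is $C^{2}$ and, by \eqref{h1} and \eqref{h2},
\begin{align}\label{lw}
\blap\log w\geq(1-\ep)\tau-s.
\end{align}
On $U$, $(u/t)^{a}=(w/t)^{N}$, so \eqref{h3} gives
\begin{align}\label{negativepower}
\int_{E}w^{N}t^{n-N}\,d\mu\leq I.
\end{align}
The integrand is at least $b^{N}\la^{n-N}$ on $E'$. Therefore
\begin{align}\label{smallset}
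\mu(E')\leq I\la^{-n}(\la/b)^{N}.
\end{align}

For $0<\delta\leq b$ let $\phi=(w-b)_{+}/((w-b)_{+}+\delta)$. Then $0\leq\phi\leq1$, and on $E$
\begin{align}\label{dphi}
d\phi=\phi_{1}\,d\log w,\qquad\text{where}\qquad\phi_{1}=\frac{\delta w}{(w-b+\delta)^{2}}\geq\frac{\delta}{w}.
\end{align}
Put $p=N-n+1>1$. The function $\chi^{2p}\phi$ is Lipschitz, and its support is a compact subset of $\{w\geq b\}$. Multiply \eqref{lw} by it and use \eqref{parts}. Completing the square and using \eqref{dphi} gives
\begin{align}\label{caccioppoli}
\begin{split}
\int_{E}\chi^{2p}\phi\big((1-\ep)\tau-s\big)d\mu&\leq\int_{E}\Big(2p\chi^{2p-1}\phi|d\chi||d\log w|-\chi^{2p}\phi_{1}|d\log w|^{2}\Big)d\mu\\
&\leq p^{2}\int_{E}\chi^{2p-2}\phi^{2}\phi_{1}^{-1}|d\chi|^{2}\,d\mu\leq\alpha\int_{E}\chi^{2p-2}\phi w\,d\mu,
\end{split}
\end{align}
where $\alpha=p^{2}/(\delta R^{2})$. At each point of $E$, either $\alpha w\leq\ep\chi^{2}t$ or $\chi^{2}<\alpha w/(\ep t)$. In both cases
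\begin{align}\label{young}
\alpha\chi^{2p-2}\phi w\leq\ep\chi^{2p}\phi t+\alpha^{p}\ep^{1-p}w^{p}t^{1-p}.
\end{align}
By the choice of $p$, $w^{p}t^{1-p}\leq b^{1-n}w^{N}t^{n-N}$ on $E$. Since $t\leq\tau$, it follows from \eqref{negativepower}, \eqref{caccioppoli}, and \eqref{young} that
\begin{align}\label{absorbed}
\int_{E}\chi^{2p}\phi\big((1-2\ep)\tau-s\big)d\mu\leq\alpha^{p}\ep^{1-p}b^{1-n}I.
\end{align}

Write $(1-2\ep)\tau-s=f_{N}-(s-c)_{+}$, where $f_{N}=(1-2\ep)\tau-\min\{s,c\}$. Then $f_{N}\geq-c$ on $E'$, while $f_{N}\geq(1-2\ep)\la-c\geq0$ on $E\setminus E'$. So \eqref{absorbed} implies
\begin{align*}
\int_{E\setminus E'}\chi^{2p}\phi f_{N}\,d\mu\leq J+c\mu(E')+\alpha^{p}\ep^{1-p}b^{1-n}I.
\end{align*}
Let $R\to\infty$, so that $\alpha\to0$, and then let $\delta\to0$. Monotone convergence and \eqref{smallset} yield
\begin{align}\label{fixedn}
\int_{E\setminus E'}f_{N}\,d\mu\leq J+cI\la^{-n}(\la/b)^{N}.
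\end{align}

Now let $N\to\infty$. At a point where $t>b$ and $u>0$, $w$ tends to $t$. Such a point therefore lies in $E\setminus E'$ for all large $N$, and there $f_{N}\to\tau-\min\{s,c\}$. Because $u>0$ almost everywhere and $\la<b$, Fatou's lemma applied to \eqref{fixedn} shows
\begin{align*}
\int_{\{t>b\}}\big(\tau-\min\{s,c\}\big)\,d\mu\leq J.
\end{align*}
Letting $b$ decrease to $c$ completes the proof of \eqref{majorization}.

The case $q=1$ of \eqref{lq} is \eqref{majorization} with $c=0$. The case $q=\infty$ follows on taking $c=\sup s_{+}$ when this is finite. For $1<q<\infty$, integrate \eqref{majorization} in $c$, using
\begin{align}\label{layercake}
x_{+}^{q}&=q(q-1)\int_{0}^{\infty}(x-c)_{+}\,c^{q-2}\,dc.\qedhere
\end{align}
\end{proof}

\subsection{}
The cases of equality are settled by the following lemma.

\begin{lemma}\label{equalitylemma}
Under the hypotheses of Theorem \ref{mmtheorem}, suppose that $U$ is nonempty and that one of the following holds:
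\begin{enumerate}
\item[(i)] $s\leq A$ for a constant $A>0$, and $t=A$ at some point;
\item[(ii)] $\|t\|_{L^{q}(\mu)}=\|s_{+}\|_{L^{q}(\mu)}<\infty$ for some $q\in(1,\infty)$.
\end{enumerate}
Then $t$, $\tau$, and $s$ are equal on $M$ to one and the same positive constant.
\end{lemma}

\begin{proof}
In case (i), Theorem \ref{mmtheorem} gives $\log(t/A)\leq0$, and on $U$
\begin{align*}
\blap\log(t/A)\geq t-A\geq A\log(t/A).
\end{align*}
By the strong maximum principle the closed set $\{t=A\}$ is open, so it is $M$. Then $\tau-s=\blap\log t=0$, and $s\leq A\leq\tau$ forces $s=\tau=A$.

In case (ii), the outer terms of \eqref{majorization} are finite and continuous functions of $c>0$. By \eqref{layercake} they agree for all $c>0$. Equality in the first inequality of \eqref{majorization} means that $\tau=t$ and $s\geq c$ on $\{t>c\}$. As $c$ is arbitrary, $\tau=t\leq s$ on $U$. Thus $t\leq s_{+}$ on $M$, and the equality of the norms gives $t=s_{+}$. Hence $\blap\log t=0$ on $U$. Multiplying this by $\chi^{2}(t^{q}-c^{q})_{+}$, with $c>0$, and using \eqref{parts} gives
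\begin{align*}
q\int_{\{t>c\}}\chi^{2}t^{q}|d\log t|^{2}\,d\mu\leq2\int_{\{t>c\}}\chi|d\chi|\,t^{q}|d\log t|\,d\mu.
\end{align*}
By the Cauchy--Schwarz inequality, the integral on the left is at most $4(qR)^{-2}\int_{M}t^{q}\,d\mu$. Letting $R\to\infty$ shows that $t$ is locally constant on $U$. Since $t$ is continuous and $M$ is connected, $U=M$ and $t$ is constant.
\end{proof}

\section{Comparison densities and the Schwarz lemmas}\label{densitysection}

\subsection{}
The function $u$ of Theorem \ref{mmtheorem} will be the $n$th root of the ratio of an auxiliary density $W$ to the volume element of the metric. In the affine setting the construction of $W$ uses Theorem 2.1 of H. Shima and K. Yagi's \cite{Shima-Yagi}: \emph{the universal cover of a complete K\"ahler affine manifold is affinely isomorphic to a convex domain in $\rea^{n}$.}

It also uses an elementary remark. Let $G$ be a $C^{2}$ function with positive definite Hessian on a convex domain $\Om$, and let $\ell$ be its tangent affine function at $x_{0}\in\Om$. Then $G-\ell$ has a positive minimum on a small sphere centered at $x_{0}$. By convexity it is at least a positive multiple of $|x-x_{0}|$ outside that sphere. Hence
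\begin{align}\label{convexintegral}
\int_{\Om}e^{\ep(\ell-G)}\,\Psi<\infty\qquad\text{for every }\ep>0.
\end{align}

\begin{lemma}\label{affinelemma}
In situation \textup{(A)} there is a smooth positive $2$-density $W$ such that $\Theta(W)\geq0$ and $\int_{M}(W/V)^{2}\,V/\Psi<\infty$.
\end{lemma}
\begin{proof}
Write $M=\Om/\Gamma$, where $\Om$ is convex and the deck group $\Gamma$ acts by affine maps preserving $\Psi$. The lift of $V$ is $e^{G}\Psi^{2}$, where $G$ is $\Gamma$-invariant and has positive definite Hessian. With $\ell$ as above, put $Z=\sum_{\gamma\in\Gamma}e^{\ell\circ\gamma}$. This is $\Gamma$-invariant, and by \eqref{convexintegral},
\begin{align}\label{unfold}
\int_{M}Ze^{-G}\,\Psi=\int_{\Om}e^{\ell-G}\,\Psi<\infty.
\end{align}
In particular $Z$ is locally integrable on $\Om$. Each term of the series is convex, so is bounded at the center of a ball by its mean over the ball. Consequently the suprema of the terms over any compact subset of $\Om$ are summable. Each term extends holomorphically to $\Om+i\rea^{n}$, with modulus independent of the imaginary part. The series therefore converges locally uniformly there, and $Z$ is real analytic. By H\"older's inequality $\log Z$ is convex. Thus $W=Z^{1/2}\Psi^{2}$ satisfies $\Theta(W)\geq0$, and the integral in the statement is \eqref{unfold}.
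\end{proof}

\subsection{}
In the complex setting the following special case of Th\'eor\`eme 5.1 of \cite{Demailly} is needed. It involves no hypothesis on the curvature of the K\"ahler metric.

\begin{theorem}[J.-P. Demailly, \cite{Demailly}]\label{demaillytheorem}
Let $M$ be a complete K\"ahler manifold of dimension $n$. Let $L$ be a holomorphic line bundle with a singular Hermitian metric $h$ whose curvature current is bounded from below by a continuous semipositive $(1,1)$-form $\gamma$. Let $\beta$ be a smooth $\bar{\partial}$-closed $L$-valued $(n,1)$-form, compactly supported in an open set on which $\gamma$ is positive definite and $h$ is finite and continuous. Then there is an $L$-valued $(n,0)$-form $f$ with $\bar{\partial}f=\beta$ and $\int_{M}|f|_{h}^{2}\,\om^{n}<\infty$.
\end{theorem}

\begin{lemma}\label{kahlerlemma}
In situation \textup{(K)} the complement of $U=\{V>0\}$ has measure zero. Moreover, there are an integer $m\geq2$ and a pseudo-volume form $W$, positive almost everywhere, such that $\Theta(W)=0$ on $\{W>0\}$ and $\int_{U}(W/V)^{m}V<\infty$.
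\end{lemma}
\begin{proof}
Write $V=v\Lambda$ in a chart. The function $\log v$ is continuous with values in $[-\infty,\infty)$ and is plurisubharmonic where it is finite, so it is plurisubharmonic. Since $M$ is connected and $U$ is nonempty, $\log v$ is locally integrable in every chart. This proves the first claim. It also shows that $V^{-1}$ is a singular Hermitian metric on the canonical bundle $K_{M}$, whose curvature current is nonnegative and equals $\Theta(V)$ on $U$.

Choose a coordinate ball $B=\{|z|<1\}$ with compact closure in $U$. Choose a smooth function $0\leq\rho\leq1$, compactly supported in $B$ and equal to $1$ near the center. The function $\psi=n\rho\log|z|^{2}$, extended by zero, is nonpositive. It is plurisubharmonic near the center and smooth elsewhere, so $\ddb\psi\geq-C\Theta(V)$ on $U$ for some constant $C>0$. Fix an integer $m\geq C+2$, and give $L=K_{M}^{m-1}$ the metric $h=V^{1-m}e^{-\psi}$. Its curvature current is nonnegative on $M$ and at least $\Theta(V)$ on $U$. Hence it dominates $\gamma=\rho_{1}\Theta(V)$, where $0\leq\rho_{1}\leq1$ is continuous, compactly supported in $U$, and equal to $1$ on $B$.

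Regard $\sigma_{1}=\rho\,(dz^{1}\wedge\dots\wedge dz^{n})^{m}$ as an $L$-valued $(n,0)$-form. The form $\beta=\bar{\partial}\sigma_{1}$ has compact support in $B\setminus\{0\}$. Let $f$ be given by Theorem \ref{demaillytheorem}. Then $\sigma=\sigma_{1}-f$ is a holomorphic section of $K_{M}^{m}$. Near the center of $B$, $f$ is holomorphic and $e^{-\psi}=|z|^{-2n}$ is not integrable, so $f$ vanishes at the center. Hence $\sigma$ is not identically zero. Since $e^{-\psi}\geq1$, both $f$ and $\sigma$ are square integrable for the metric $V^{1-m}$ on $L$.

In any chart write $\sigma=\sigma_{0}\,(dz^{1}\wedge\dots\wedge dz^{n})^{m}$, and define $W=|\sigma_{0}|^{2/m}\Lambda$. This is independent of the chart. It vanishes only on a proper analytic subset, off which $\Theta(W)=0$. Finally, $(W/V)^{m}V=|\sigma_{0}|^{2}v^{1-m}\Lambda$ is a constant multiple of the integrand defining the squared norm of $\sigma$.
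\end{proof}

\subsection{}
The three theorems of the introduction can now be proved.

\begin{proof}[Proof of Theorem \ref{integraltheorem}]
In situation (A) let $\blap=g^{ij}\nabla_{i}\nabla_{j}$. In affine coordinates the symmetry of the third derivatives of a local potential $F$ gives $\partial_{i}(\H(F)g^{ij})=0$. So $\blap$ is the mm-Laplacian of $g$ and $d\mu=\H(F)\Psi$, as in section 3 of \cite{Fox}. In situation (K) let $\blap=\tr_{\om}\ddb$. Because $\om$ is K\"ahler, this is the Laplace--Beltrami operator of a constant multiple of the underlying Riemannian metric, and $\mu$ is a constant multiple of its volume measure.

In both situations the definitions give $\blap\log t=\tau-s$ on $U=\{t>0\}$. The arithmetic-geometric mean inequality for the eigenvalues of $\Theta(V)$, together with admissibility, gives $\tau\geq t$. Equality at a point implies that $\Theta(V)=tg$ or $\Theta(V)=t\om$ there.

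Let $W$ be as in Lemma \ref{affinelemma} or Lemma \ref{kahlerlemma}, and put $u=(W/\det g)^{1/n}$ or $u=(W/\om^{n})^{1/n}$, respectively. As $\Theta(W)\geq0$, $\blap\log u\geq-s$ where $u>0$. The integral $\int_{U}(u/t)^{a}t^{n}\,d\mu$, with $a=2n$ or $a=mn$, is the one shown to be finite in the corresponding lemma. So Theorem \ref{mmtheorem} applies and yields \eqref{majorization} and \eqref{lq}.

In the case of equality, Lemma \ref{equalitylemma} shows that $t=\tau=A$ for a constant $A>0$. Then $\Theta(V)$ is $A$ times the metric. Since $t$ is constant, $\Theta(V)$ is also the negative of $K_{ij}$ or $\Ric(\om)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{affinetheorem} and \ref{kahlertheorem}]
The hypotheses of Theorem \ref{affinetheorem} lift to the universal cover, which has a parallel volume density, and its conclusions are pointwise. So it can be assumed that the situation is (A) or (K). As $s\leq A$, \eqref{lq} with $q=\infty$ gives $t\leq A$. Since $t$ is not identically zero, $A>0$. If $t=A$ at one point, then $t=\tau=A$ everywhere by Lemma \ref{equalitylemma}, and the metric is Einstein as in the preceding proof.
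\end{proof}

\section{Applications and examples}\label{applicationsection}

\subsection{}
For a complete K\"ahler affine metric with $\ka$ constant and $K_{ij}$ bounded from below, Theorem 5.2 of \cite{Fox} bounds $\ka$ from above by a nonnegative quantity depending on the Ricci bound, and it is asked there whether this can be improved. The integrability \eqref{convexintegral} gives the optimal answer, which is attained by flat metrics.

\begin{theorem}\label{scalartheorem}
Every complete K\"ahler affine metric satisfies $\inf\ka\leq0$.
\end{theorem}
\begin{proof}
Passing to the universal cover, assume that $g=\nabla dF$ on a convex domain. After subtraction of an affine function from $F$, \eqref{convexintegral} shows that $e^{-\ep F}\Psi$ has finite mass for every $\ep>0$. Suppose that $\ka\geq2n\ep>0$. The function $w=e^{-\ep F}/\H(F)$ is integrable for $d\mu=\H(F)\Psi$, and $\blap\log w=\ka-n\ep\geq n\ep$. Multiply by $\chi^{2}w$, with $\chi$ as in \eqref{cutoff}, and use \eqref{parts} to obtain
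\begin{align*}
n\ep\int\chi^{2}w\,d\mu\leq\int w\big(2\chi|d\chi||d\log w|-\chi^{2}|d\log w|^{2}\big)d\mu\leq R^{-2}\int w\,d\mu.
\end{align*}
This is impossible for large $R$.
\end{proof}

\subsection{}
Let $X$ be a projective manifold of dimension $n$, and let $D$ be a simple normal crossing divisor such that $K_{X}+D$ is ample. By a theorem of R. Kobayashi \cite{Kobayashi}, $X\setminus D$ carries a complete K\"ahler metric $\om_{0}$ with $\Ric(\om_{0})=-\om_{0}$ and $\int\om_{0}^{n}=(2\pi)^{n}(K_{X}+D)^{n}$. The following bound requires no assumption on the behavior of the metric near $D$ other than completeness.

\begin{corollary}\label{logcorollary}
Every complete K\"ahler metric $\om$ on $X\setminus D$ satisfies
\begin{align*}
\int_{X\setminus D}S_{-}^{n}\,\om^{n}\geq(2\pi n)^{n}(K_{X}+D)^{n}.
\end{align*}
For $n\geq2$, equality holds if and only if $\om$ is a constant multiple of $\om_{0}$.
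\end{corollary}
\begin{proof}
Apply Theorem \ref{integraltheorem} with $V=\om_{0}^{n}$ and $q=n$. In the case of equality, $\om_{0}=\Theta(V)=A\om$. The converse is clear, since the integral is scale invariant.
\end{proof}

\subsection{}
In dimension $n\geq2$ the Ricci bound is not a consequence of the other hypotheses of Theorems \ref{affinetheorem} and \ref{kahlertheorem}. It can fail for metrics arbitrarily close to the extremal ones.

\begin{lemma}\label{examplelemma}
Let $\Om\subset\rea^{n}$, $n\geq2$, be a proper convex domain with canonical metric $g$, and let $0<\delta<1$. There is a complete Hessian metric $\tilde{g}$ on $\Om$, with $(1-\delta)g\leq\tilde{g}\leq(1+\delta)g$ and $|\tilde{\ka}+2n|\leq\delta$, whose K\"ahler affine Ricci tensor is not bounded from below by any multiple of $\tilde{g}$.
\end{lemma}
\begin{proof}
For any potential $F$, with subscripts on $F$ denoting derivatives in affine coordinates,
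\begin{align}\label{ricciformula}
K_{ij}=-g^{pq}F_{pqij}+g^{pa}g^{qb}F_{pqi}F_{abj}.
\end{align}
Choose affine coordinates centered at a point of $\Om$ such that $g_{ij}(0)=\delta_{ij}$, and let $\Delta_{0}$ be their Euclidean Laplacian. The quartic $P=(x^{1})^{4}-(x^{2})^{4}$ satisfies $\Delta_{0}^{2}P=0$ and $\partial_{1}^{2}\Delta_{0}P=24$. Let $\zeta$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\zeta_{\ep}(x)=\zeta(\log|x|/\log\ep)$ for small $\ep>0$. Then $\zeta_{\ep}$ equals $1$ for $|x|\leq\ep^{2}$ and $0$ for $|x|\geq\ep$. Its derivatives of order $1\leq k\leq4$ are $O(|x|^{-k}/|\log\ep|)$.

Fix $\la>0$ and consider the potential $F_{\Om}+\la\zeta_{\ep}P$. As $\ep\to0$, the perturbation tends to zero in $C^{3}$, and its fourth derivatives differ from $\la\zeta_{\ep}\partial^{4}P$ by terms tending uniformly to zero. By \eqref{ricciformula},
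\begin{align*}
\tilde{K}_{ij}=K_{ij}-\la\zeta_{\ep}\partial_{i}\partial_{j}\Delta_{0}P+o(1),\qquad\tilde{\ka}=\ka+o(1),
\end{align*}
uniformly on $|x|\leq\ep$. At the origin $\tilde{g}=g$ and $\tilde{K}_{11}=-2-24\la$. Make this modification in a locally finite sequence of disjoint balls, with $\la=j$ and $\ep$ sufficiently small in the $j$th ball. The resulting metric has the stated properties, and is complete because $\tilde{g}\geq(1-\delta)g$.
\end{proof}

\noindent
The K\"ahler metric induced by $\tilde{g}$ on the tube $\Om+i\rea^{n}$ is complete, has bounded scalar curvature, and has Ricci curvature unbounded from below.

\subsection{}
Completeness is plainly necessary, as the Euclidean metric on the unit ball shows. The K\"ahler condition is also necessary. On the unit ball of $\com^{n}$, $n\geq2$, write $\rho=|z|^{2}$, $a=(1-\rho)^{-2(n-1)}$, and $b=(1-\rho)^{2}$, and define
\begin{align*}
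\om=b\,\ddb\rho+\frac{a-b}{\rho}\,i\partial\rho\wedge\bar{\partial}\rho.
\end{align*}
This is a smooth Hermitian metric, because $a=b$ at $\rho=0$. Relative to the Euclidean metric it has the eigenvalue $a$ in the radial direction and the eigenvalue $b$ on the orthogonal complement. Since $ab^{n-1}=1$, its volume form is Euclidean, so $\Ric(\om)=-\Theta(\om^{n})$ vanishes. Since $|\partial\rho|_{\om}^{2}=\rho/a\leq(1-\rho)^{2}$, the proper function $-\log(1-\rho)$ has bounded gradient, so $\om$ is complete. On the other hand, $(n+1)^{n}(1-\rho)^{-n-1}\Lambda$ is admissible. Thus Theorem \ref{kahlertheorem} fails, with $A=0$, for complete Hermitian metrics. Hermitian versions need further hypotheses, such as the bounds on curvature and torsion in \cite{Tosatti}.

\subsection{}
Finally, \eqref{lq} fails for $0<q<1$, even with a multiplicative constant depending on $M$. Let $M$ be a compact Riemann surface of genus at least $2$, let $V$ be the area form of the metric with $S=-1$, and let $\eta$ be a nonzero holomorphic one-form. Near a zero of order $k$ choose a coordinate in which $\eta=z^{k}dz$. Choose also a smooth positive function $\beta_{k}$ on $[0,\infty)$ with $\beta_{k}(x)=x^{k}$ for $x\geq1$. For small $\ep$, define $\om_{\ep}$ to be
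\begin{align*}
\ep^{2k}\beta_{k}(|z|^{2}/\ep^{2})\,i\,dz\wedge d\bar{z}
\end{align*}
on each of the discs $|z|<\ep$, and to be the flat metric $i\eta\wedge\bar{\eta}$ elsewhere. On each disc $\om_{\ep}$ is isometric to $\ep^{2k+2}$ times a fixed metric. That disc therefore contributes a constant times $\ep^{(2k+2)(1-q)}$ to $\int_{M}s_{+}^{q}\,\om_{\ep}$, and this integral tends to zero with $\ep$. However, $\int_{M}t^{q}\,\om_{\ep}$ stays bounded away from zero, because $\om_{\ep}$ is independent of $\ep$ on a fixed nonempty open set.

\end{document}
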